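\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Ne}{\mathrm{N}}
\newcommand{\Lo}{\mathrm{L}}
\newcommand{\Fu}{\mathrm{F}}
\newcommand{\Ru}{\mathrm{R}}
\newcommand{\Ch}{\mathrm{C}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\qCat}{\mathbf{qCat}}
\newcommand{\Mon}{\mathbf{Mon}}
\newcommand{\Canc}{\mathbf{Canc}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Fun}{Fun}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A closed model category of discrete monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

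\begin{abstract}
We construct a left proper combinatorial model structure on discrete monoids and a Quillen equivalence with reduced simplicial sets. This lifts the equivalence of relative categories due to Chuang, Holstein and Lazarev. Cancellative monoids alone form a Quillen equivalent model category, and monoids with a distinguished subset model all $\infty$-categories with one object. No model structure with these weak equivalences is right proper.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the homotopy theory that discrete monoids inherit from their classifying spaces.

Call a homomorphism $M\to M'$ a weak equivalence if it induces a quasi-isomorphism $\Lo_M\Z[M]\to\Lo_{M'}\Z[M']$ of derived localizations of the monoid rings. Chuang, Holstein and Lazarev \cite[Section 5]{CHL} showed that this happens exactly when the map of nerves $\Ne M\to\Ne M'$ is a weak homotopy equivalence. Their main theorem says that the nerve is an equivalence of relative categories between monoids and reduced simplicial sets. As they point out, the analogous theorems of Thomason \cite{Tho} for small categories and of Raptis \cite{Rap} for posets carry more structure, since they are Quillen equivalences.

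We supply this structure for monoids. We construct an explicit adjunction
\[
\Fu:\sSet^0\rightleftarrows\Mon:\Ru
\]
with a natural weak equivalence $\Ne M\to\Ru M$, and prove the following.
\begin{enumerate}
\item Monoids form a left proper combinatorial model category with the weak equivalences above and with fibrations detected by $\Ru$. The adjunction is a Quillen equivalence. See Theorem \ref{thm-main}.
\item Cofibrant monoids are cancellative, and (1) also holds for the category of cancellative monoids. Every finite connected complex has the homotopy type of a cancellative monoid with a finite complete rewriting system. See Theorem \ref{thm-main} and Corollary \ref{cor-realize}.
\item The construction extends to pairs $(M,S)$ in which only a subset $S\subset M$ is to be inverted. These form a model category which is Quillen equivalent to reduced simplicial sets with the Joyal model structure. See Corollary \ref{cor-joyal}.
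\item No model structure with these weak equivalences is right proper. In (2), cancellative monoids cannot be replaced by submonoids of groups, nor by any proper variety of monoids. See Propositions \ref{prop-notproper} and \ref{prop-sharp}.
\end{enumerate}

That every connected homotopy type is represented by a monoid is a theorem of McDuff \cite{McD}. Fiedorowicz \cite{Fie} gave a functorial construction, on which the main theorem of \cite{CHL} relies; our proof uses neither result. Recently Ben-Bassat \cite{BB} realized every finite simply connected complex by a finite monoid, as conjectured by Fiedorowicz, and Carcac\'ia-Campos \cite{CC} represented all homotopy types by actions of a single monoid. We know of no earlier model structure on monoids with these weak equivalences, and of no earlier version of McDuff's theorem for cancellative monoids. Statements (1), (2) and (3) are one-object counterparts of the theorems of Thomason, of Raptis, and of Barwick and Kan \cite{BK} respectively.

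From Thomason we take the idea of subdividing twice, so that attaching a simplex becomes a homotopy pushout. This alone does not work for monoids. All vertices of the subdivision have to be identified, and each new vertex then contributes an unwanted circle; for instance $S^1$ would be sent to the free monoid on four generators. We remove these circles by gluing copies of a contractible monoid $D$, with nine generators and nine relations, along a natural spanning forest. Both kinds of gluing are controlled by a relative form of Brown's collapsing scheme for rewriting systems \cite{Bro}. The fact that Brown's method gives categorical equivalences, and not just weak homotopy equivalences, is due to Henry \cite{Hen}. We also use a variant of Kan's functor $\Ex$ \cite{Kan} for marked simplicial sets; related marked subdivisions occur in \cite{BK,Sat,CKL}.

\subsection{Notation}
We write $\sSet^0$ for the category of simplicial sets with one vertex when it is equipped with weak homotopy equivalences, and $\qCat^0$ when it is equipped with categorical equivalences. For $A\subset K$ we put $K/A=K\amalg_A\Delta^0$, and $S^1=\Delta^1/\partial\Delta^1$.

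The category of monoids is $\Mon$, and $\Canc$ is its full subcategory of cancellative monoids, those in which all left and right multiplications are injective. Simplices of $\Ne M$ are written $[m_1|\cdots|m_k]$. The left adjoint of $\Ne:\Mon\to\sSet$ is denoted by $\tau$. Thus $\tau K$ is generated by the edges of $K$, degenerate edges are equal to $1$, and $d_2\sigma\cdot d_0\sigma=d_1\sigma$ for every $2$-simplex $\sigma$. Recall that $\pi_1\Ne M$ is the universal group of $M$. The free product of $M$ with the free monoid on a set $X$ is written $M\langle X\rangle$.

\section{Background}

\subsection{Marked simplicial sets}
A marked simplicial set is a pair $(K,S)$, where $S$ is a set of edges of $K$ containing the degenerate ones. When we specify a marking, the degenerate edges are always tacitly included. The minimal and maximal markings are $K^\flat$ and $K^\sharp$. For a quasi-category $C$ let $\Fun_S(K,C)\subset\Fun(K,C)$ be the full subcategory of maps inverting $S$. A map $(K,S)\to(K',S')$ is a \emph{marked equivalence} if $\Fun_{S'}(K',C)\to\Fun_S(K,C)$ is an equivalence for every $C$. It is enough to test this on maximal Kan subcomplexes \cite[Proposition 3.1.3.3]{HTT}.

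The category $\sSet^+$ of marked simplicial sets is a left proper combinatorial model category, with marked equivalences as weak equivalences and with the maps that are injective on simplices as cofibrations. A cylinder is given by $-\times(\Delta^1)^\sharp$. Like weak homotopy equivalences and categorical equivalences, marked equivalences form a perfect class; in particular they are stable under filtered colimits. See \cite[Proposition 3.1.3.7 and its proof, Section 3.1.4]{HTT}. In all three model structures we use the gluing lemma freely.

\begin{lemma}\label{lem-marked}\leavevmode
\begin{enumerate}
\item The map $f^\flat$ is a marked equivalence if and only if $f$ is a categorical equivalence, and $f^\sharp$ is one if and only if $f$ is a weak homotopy equivalence. The map underlying a marked equivalence is a weak homotopy equivalence.
\item If $f:(K,S)\to(K',S')$ is a marked equivalence and $U\subset K_1$, then $(K,S\cup U)\to(K',S'\cup f(U))$ is a marked equivalence.
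\item Suppose two functors $\sSet\to\sSet^+$ preserve filtered colimits and take pushouts along $\partial\Delta^n\to\Delta^n$ to homotopy pushouts. A natural transformation between them is a marked equivalence on all objects if it is one on $\emptyset$ and on every $\Delta^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the definition; for its last assertion take $C$ to be a Kan complex. The map in (2) is a cobase change of $f$ along a cofibration. Part (3) holds for finite simplicial sets by induction on the dimension and on the number of nondegenerate simplices, and follows in general by taking filtered colimits.
\end{proof}

\subsection{Reduced simplicial sets and localization}
Let $\sSet^{0,+}$ be the category of marked simplicial sets with one vertex. The localization $\Lo_SK$ of an object $(K,S)$ is obtained from $K$ by gluing a copy of $\Ne\Z$ along $S^1\to\Ne\Z$ to each nondegenerate marked edge, cf.\ \cite[Section 2.3]{CHL} and \cite{RR}.

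\begin{lemma}\label{lem-reduced}
The categories $\sSet^0$, $\qCat^0$ and $\sSet^{0,+}$, with their respective weak equivalences and with injective maps as cofibrations, are left proper combinatorial model categories. The functor $(-)^\flat:\qCat^0\to\sSet^{0,+}$ is a left Quillen equivalence, and $(K,S)\mapsto\Lo_SK$ induces its inverse on homotopy categories.
\end{lemma}
\begin{proof}
The first assertion is proved as in \cite[Lemma 3.2]{CHL}. The cofibrations are generated by the maps $\partial\Delta^n\to\Delta^n$, $n\geq1$, with all vertices identified, together with $(S^1)^\flat\to(S^1)^\sharp$ in the marked case. Filtered colimits and pushouts are computed as in the unreduced categories. Hence the weak equivalences are perfect and stable under cobase change along cofibrations. A map of reduced objects with the right lifting property for the generators has it for the unreduced generators too, and so is a weak equivalence. These are the hypotheses of \cite[Proposition A.2.6.13]{HTT}, which yields the model structures.

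By Lemma \ref{lem-marked}(1), $(-)^\flat$ is left Quillen and reflects weak equivalences. It remains to see that both natural maps
\[
(K,S)\to(\Lo_SK,S)\leftarrow(\Lo_SK)^\flat
\]
are marked equivalences. Any map from $\Ne\Z$ to a quasi-category inverts all edges, so marking edges of $\Ne\Z$ has no effect. This deals with the second map. It also shows that $S^1\to\Ne\Z$, with the generator marked on both sides, is a trivial cofibration, which deals with the first.
\end{proof}

\subsection{Marked monoids}
A \emph{marked monoid} is a monoid $M$ with a subset $S$ containing $1$. These form a category $\Mon^+$, with a full subcategory $\Canc^+$ of cancellative objects. We put $M^\sharp=(M,M)$. The four categories $\Mon$, $\Canc$, $\Mon^+$ and $\Canc^+$ are defined by finitary universal Horn axioms, so they are locally presentable and the cancellative subcategories are reflective. A colimit in $\Mon^+$ is the colimit in $\Mon$, marked by the images of the marked elements.

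The nerve $\Ne(M,S)=(\Ne M,S)$ preserves filtered colimits. A map of marked monoids is a \emph{weak equivalence} if its nerve is a marked equivalence, that is, if $\Lo_S\Ne M\to\Lo_{S'}\Ne M'$ is a categorical equivalence. For unmarked monoids we always use the description of weak equivalences as the maps whose nerves are weak homotopy equivalences.

\section{Rewriting and the nerve construction}

\subsection{Quadratic extensions}
We first isolate a class of homomorphisms along which the nerve takes all pushouts to homotopy pushouts.

Let $P$ be a monoid and $X$ a set. An element of $P\langle X\rangle$ has a unique expression $m_0x_1m_1\cdots x_nm_n$ with $m_i\in P$ and $x_i\in X$. We call $n$ its \emph{weight} and the $m_i$ its \emph{coefficients}. Suppose we are given $E\subset X\times X$ and, for each $(x,y)\in E$, an element $r_{xy}\in P\langle X\rangle$ of weight at most $1$. A \emph{reduction} replaces an element $vxyw$ by $vr_{xy}w$, where $v,w\in P\langle X\rangle$ and $(x,y)\in E$. We call
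\[
P\to Q=P\langle X\rangle/(xy=r_{xy})_{(x,y)\in E}
\]
a \emph{quadratic extension} if, whenever $(x,y)$ and $(y,z)$ lie in $E$, the elements $r_{xy}z$ and $xr_{yz}$ can be reduced to a common element. The essential feature is that no element of $P$ occurs on the left side of a relation.

\begin{lemma}\label{lem-normal}
Let $P\to Q$ be a quadratic extension. Every element of $Q$ has a unique irreducible representative in $P\langle X\rangle$; in particular $P\to Q$ is injective. The cobase change of $P\to Q$ along any homomorphism $f:P\to M$ is a quadratic extension with the same sets $X$ and $E$.
\end{lemma}
\begin{proof}
Reductions lower the weight. Reductions at disjoint positions commute, and overlapping reductions can be brought together by hypothesis. The first assertion is therefore Newman's lemma \cite{New}. The pushout has the relations $xy=f(r_{xy})$. Since $f:P\langle X\rangle\to M\langle X\rangle$ takes reductions to reductions, the hypothesis is inherited.
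\end{proof}

The weight of an element of $Q$ is the weight of its irreducible representative, and the weight of a simplex of $\Ne Q$ is the sum of the weights of its entries. The simplices of weight at most $n$ form a simplicial subset $\Ne_{\leq n}Q$, and $\Ne_{\leq0}Q=\Ne P$.

For $n\geq1$ call $[x_1|\cdots|x_n]$ \emph{critical} if all $x_i$ lie in $X$ and all $(x_i,x_{i+1})$ lie in $E$. Its proper faces have weight less than $n$. Hence the union $\Ne'_nQ$ of $\Ne_{\leq n-1}Q$ with the critical $n$-simplices is obtained from $\Ne_{\leq n-1}Q$ by attaching these simplices along their boundaries.

The next lemma is a relative and filtered form of the collapsing scheme of \cite{Bro,Hen}. We include the proof.

\begin{lemma}\label{lem-collapse}
The inclusion $\Ne'_nQ\subset\Ne_{\leq n}Q$ is inner anodyne for every $n\geq1$.
\end{lemma}
\begin{proof}
Call the elements of $(P\setminus\{1\})\amalg X$ \emph{letters}. A pair of letters is \emph{reducible} if it lies in $E$ or if both letters lie in $P$. By Lemma \ref{lem-normal}, the elements of $Q$ are the words in which no adjacent pair is reducible. The \emph{size} of such a word is the pair (weight, length), and sizes are ordered lexicographically. The size of a simplex is the sum of the sizes of its entries.

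For $v,w\neq1$ say that $v|w$ is reducible if the last letter of $v$ and the first letter of $w$ form a reducible pair. In that case the size of $vw$ is smaller than the sum of the sizes of $v$ and $w$. Otherwise $vw$ is the concatenation.

Let $\sigma=[w_1|\cdots|w_k]$ be nondegenerate, of weight $n$, and not critical. Its \emph{index} is the largest $j\geq0$ such that $w_1,\dots,w_j$ are letters and all adjacent pairs among them are reducible. We have $j<k$, since otherwise $\sigma$ would be critical or of weight $0$. Call $\sigma$ \emph{upper} if $j\geq1$ and $w_j|w_{j+1}$ is not reducible, and \emph{lower} otherwise.

If $\sigma$ is upper of index $j$, then $d_j\sigma$ is lower of index $j-1$ and has the same size. If $\sigma$ is lower of index $j$, then $w_{j+1}$ has length at least $2$ by the maximality of $j$, and inserting a bar after its first letter gives an upper simplex of index $j+1$. These two operations are mutually inverse.

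Now let $\sigma$ be upper of index $j$ and dimension $k$, and consider its other faces. For $i<j$ and for $i=k$, the face $d_i\sigma$ has smaller size. For $j<i<k$, it either has smaller size or arises by concatenation. In the latter case it is an upper simplex of the same size and of dimension $k-1$.

Well-order the upper simplices of weight $n$ first by size, then by dimension, and then arbitrarily. Adjoin the pairs $\sigma,d_j\sigma$ to $\Ne'_nQ$ in this order. When $\sigma$ is reached, all simplices of smaller size are present. Thus all faces $d_i\sigma$ with $i\neq j$ are present, whereas the nondegenerate simplices $\sigma$ and $d_j\sigma$ are not. Each step is therefore a pushout along $\Lambda^k_j\to\Delta^k$ with $0<j<k$.
\end{proof}

\begin{proposition}\label{prop-pushout}
Let $P\to Q$ be a transfinite composite of quadratic extensions, let $P\to M$ be any homomorphism, and put $M'=M\amalg_PQ$. Then
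\[
\Ne M\amalg_{\Ne P}\Ne Q\to\Ne M'
\]
is a categorical equivalence. If $P\to Q$ and $P\to M$ are maps of marked monoids, it is a marked equivalence.
\end{proposition}
\begin{proof}
Suppose first that $P\to Q$ is a quadratic extension. So is $M\to M'$. The map $\Ne Q\to\Ne M'$ does not raise weights, and it is a bijection on critical simplices. We show by induction that
\[
\Ne M\amalg_{\Ne P}\Ne_{\leq n}Q\to\Ne_{\leq n}M'
\]
is a categorical equivalence. For $n=0$ it is an isomorphism. The map $\Ne M\amalg_{\Ne P}\Ne'_nQ\to\Ne'_nM'$ is obtained from the map for $n-1$ by attaching the same simplices to both sides, so it is a categorical equivalence by left properness. Lemma \ref{lem-collapse}, applied to both sides, completes the inductive step. Now take the union over $n$.

Suppose the assertion holds for $P\to Q$, and let $Q\to Q'$ be a quadratic extension. Then both maps in
\[
(\Ne M\amalg_{\Ne P}\Ne Q)\amalg_{\Ne Q}\Ne Q'\to\Ne M'\amalg_{\Ne Q}\Ne Q'\to\Ne(M'\amalg_QQ')
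\]
are categorical equivalences, so the assertion holds for $P\to Q'$. At limit ordinals we use stability under filtered colimits.

In the marked case the marking of the target is the image of the marking of the source, so Lemma \ref{lem-marked}(1) and (2) apply.
\end{proof}

For a poset $Z$, the monoid $\tau\Ne Z$ has generators $p_{cd}$ for $c<d$ and relations $p_{cd}p_{de}=p_{ce}$. We put $p_{cc}=1$.

\begin{corollary}\label{cor-poset}
For a poset $Z$ the map $\Ne Z/(\Ne Z)_0\to\Ne\tau\Ne Z$ is a categorical equivalence. In particular so is $S^1\to\Ne\N$.
\end{corollary}
\begin{proof}
The presentation above is a quadratic extension of the trivial monoid. Its critical $n$-simplices correspond to the nondegenerate $n$-simplices of $\Ne Z$. By the induction in the preceding proof, the $n$-skeleton of the source maps to $\Ne_{\leq n}(\tau\Ne Z)$ by a categorical equivalence. The last assertion is the case $Z=[1]$.
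\end{proof}

We say that $P\to Q$ \emph{preserves cancellation} if $M\amalg_PQ$ is cancellative for every homomorphism $P\to M$ with $M$ cancellative. We need two extensions with this property.

\subsection{The twice subdivided simplex}
For a poset $Z$ let $\sd Z$ be the poset of its nonempty finite chains, ordered by inclusion. Barycentric subdivision satisfies $\Sd\Ne Z=\Ne\sd Z$. The following lemma translates the collar used by Thomason \cite{Tho} into generators and relations.

\begin{lemma}\label{lem-collar}
The map $\tau\Sd^2\partial\Delta^n\to\tau\Sd^2\Delta^n$ is a quadratic extension and preserves cancellation.
\end{lemma}
\begin{proof}
Put $Z=\sd^2[n]$, and let $Z'\subset Z$ consist of the chains of proper subsets of $[n]$. Then $\Sd^2\partial\Delta^n=\Ne Z'$. The other elements of $Z$ are the chains $c^+=c\cup\{[n]\}$ for $c\in Z'\cup\{\emptyset\}$. Put
\[
u_c=p_{cc^+}\quad(c\in Z'),\qquad v_{cd}=p_{c^+d^+}\quad(c\subsetneq d\text{ in }Z'\cup\{\emptyset\}).
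\]
Then $\tau\Ne Z$ is presented over $\tau\Ne Z'$ by these generators and the relations
\[
u_cv_{cd}=p_{cd}u_d,\qquad v_{cd}v_{de}=v_{ce}.
\]
Indeed, the remaining generators can be defined by $p_{cd^+}=p_{cd}u_d$, and all relations of $\tau\Ne Z$ then follow. The overlaps are $u_cv_{cd}v_{de}$ and $v_{bc}v_{cd}v_{de}$. They reduce in both ways to $p_{ce}u_e$ and $v_{be}$ respectively. So the extension is quadratic.

Form its cobase change to a cancellative monoid $M$. We check on irreducible representatives that multiplication by each generator is injective. For elements of $M$ this is clear, as only the first or last coefficient changes. Say that $u_d$ and $v_{cd}$ have \emph{target} $d$. Then $E$ consists of the pairs $(z,v_{cd})$ in which $z$ has target $c$.

Let $z$ have target $c$ and let $w$ be irreducible. If $w=v_{cd}w'$, then $zw$ has the irreducible form $p_{cd}u_dw'$ or $v_{bd}w'$, according as $z=u_c$ or $z=v_{bc}$. Otherwise $zw$ is irreducible. The target of the first new generator in the result tells us which case occurred, and in the first case it tells us $d$. The part after that generator is $w'$ or $w$ respectively. Hence $zw$ determines $w$.

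Right multiplication by $u_d$ causes no reduction. The irreducible form of $wv_{cd}$ is $w'p_{cd}u_d$ if $w=w'u_c$, it is $w'v_{bd}$ if $w=w'v_{bc}$, and it is $wv_{cd}$ otherwise. The last generator distinguishes these cases. We then recover $w$, in the first case by cancelling $p_{cd}$ in $M$.
\end{proof}

\subsection{A cancellative disc}
The second extension makes a given element null-homotopic. Let $D$ be the monoid with generators $s,a,b,x_1,x_2,x_3,y_1,y_2,y_3$ and relations $x_iy_j=w_{ij}$, where
\[
(w_{ij})=\begin{pmatrix}ab&aa&ba\\ bb&bab&ab\\ aba&bbx_1bb&aasaa\end{pmatrix}.
\]
The mechanism behind this table goes back to Malcev \cite{Mal}: in a group, three of the products $x_iy_j$, $x_iy_l$, $x_ky_j$, $x_ky_l$ determine the fourth, but in a cancellative monoid they need not.

\begin{lemma}\label{lem-disc}
The map $\N\to D$ sending the generator to $s$ is a composite of two quadratic extensions and preserves cancellation. The simplicial set $\Ne D$ is weakly contractible.
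\end{lemma}
\begin{proof}
First adjoin $a$ and $b$ freely. Then adjoin the $x_i$ and $y_j$, with $E$ the set of all pairs $(x_i,y_j)$. In the second step each $w_{ij}$ has weight at most $1$, and there are no overlaps. So both steps are quadratic extensions.

Let $M$ be cancellative and let $s\in M$ be arbitrary. The free product $M_1=M\langle a,b\rangle$ is cancellative, and we use irreducible representatives with coefficients in $M_1$. Multiplication by elements of $M_1$, left multiplication by $y_j$ and right multiplication by $x_i$ cause no reduction and are injective.

Each $w_{ij}$ begins with two letters from $\{a,b\}$ and ends with two such letters. In each row of the table the three initial pairs are distinct, and in each column the three final pairs are distinct. Let $w$ be irreducible. If $w=y_jw'$, then $x_iw$ has the irreducible form $w_{ij}w'$. Its first coefficient is not $1$ and determines $j$, and then $w'$ is determined by cancellation in $M_1$. If $w$ does not begin with any $y_j$, then $x_iw$ is irreducible and has first coefficient $1$. So left multiplication by $x_i$ is injective. The same argument with columns applies to right multiplication by $y_j$.

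In the universal group of $D$ we have $w_{ij}=w_{i1}w_{11}^{-1}w_{1j}$. For $(i,j)=(2,2)$ this reads $bab=ba$, so $b=1$. The entry $(2,3)$ then gives $a=1$, the entry $(3,2)$ gives $x_1=1$, and the entry $(3,3)$ gives $s=1$. The first row and column now show that all $y_j$ and $x_i$ are trivial. Hence $\Ne D$ is simply connected.

Finally, build $D$ from the trivial monoid by adjoining $s,a,b$ and then the other generators. In total there are nine critical $1$-simplices, nine critical $2$-simplices and no others. By Lemma \ref{lem-collapse}, $\Ne D$ has the homotopy type of a $2$-complex of Euler characteristic $1$. Being simply connected, this complex is contractible.
\end{proof}

\section{Subdivision and the extended nerve}

\subsection{Subdivision with null edges}
We have to keep track both of the edges to be inverted and of the edges that are to bound discs. A \emph{bimarked} simplicial set is a marked simplicial set with a subset of its marked edges, called \emph{null}, which contains the degenerate ones. Maps must preserve both classes. We call such a map a marked equivalence if it is one after forgetting which edges are null.

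The \emph{radial} edges of $\Sd\Delta^n$ are the edges $\{\max\sigma\}\subset\sigma$ for $\emptyset\neq\sigma\subset[n]$. They are preserved by the maps induced from monotone maps $[n]\to[m]$. The radial edges of $\Sd K$ are their images under the simplices of $K$. For an edge $e:\Delta^1\to K$, its \emph{first half} $e'$ is the image in $\Sd K$ of $\{0\}\subset\{0,1\}$.

For bimarked $K$ we make $\Sd K$ bimarked. Its marked edges are the radial edges and the first halves of marked edges. Its null edges are the radial edges and the first halves of null edges. This functor has a right adjoint $\Ex$. An $n$-simplex of $\Ex K$ is a simplicial map $\Sd\Delta^n\to K$ sending radial edges to null edges. An edge of $\Ex K$ is marked, or null, if the image of $\{0\}\subset\{0,1\}$ is.

The last vertex map $\lambda_K:\Sd K\to K$, induced by $\sigma\mapsto\max\sigma$, collapses radial edges and sends $e'$ to $e$. So it is a bimarked map. Let $\iota_K:K\to\Ex K$ be its adjoint, and let $\eta$ and $\epsilon$ be the unit and counit of $\Sd\dashv\Ex$.

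\begin{lemma}\label{lem-last}
The map $\lambda_K$ is a marked equivalence for every $K$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem-marked}(2) and (3) we may assume $K=(\Delta^n)^\flat$. A map to a quasi-category that inverts the radial edges inverts every edge $\sigma\subset\sigma'$ with $\max\sigma=\max\sigma'$, so we may mark all these edges. Now $\lambda$ has the section $\rho(i)=\{0,\dots,i\}$, and the inclusions $\sigma\subset\rho\lambda(\sigma)$ define a homotopy $\Sd\Delta^n\times(\Delta^1)^\sharp\to\Sd\Delta^n$ from the identity to $\rho\lambda$.
\end{proof}

In the next statement the null edges are not assumed to satisfy any closure property. This will be important.

\begin{proposition}\label{prop-ex}
For every bimarked $K$ the maps $\iota_K:K\to\Ex K$ and $\eta_K:K\to\Ex\Sd K$ are marked equivalences. In particular $\Ex$ preserves marked equivalences.
\end{proposition}
\begin{proof}
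Define $h:\sd(\sd[n]\times[1])\to\sd[n]$ by
\[
h\big\{(\sigma_0,i_0)<\dots<(\sigma_k,i_k)\big\}=
\begin{cases}
\{\max\sigma_0,\dots,\max\sigma_k\}&\text{if }i_k=0,\\
\sigma_k&\text{if }i_k=1.
\end{cases}
\]
This map is monotone and natural in $[n]$. As $K\mapsto\Sd(\Sd K\times\Delta^1)$ preserves colimits, $h$ extends to a natural simplicial map $\Sd(\Sd K\times\Delta^1)\to\Sd K$. The radial edge ending at the displayed chain is sent to a radial edge if $i_k=0$, and to a degenerate edge if $i_k=1$. Hence the adjoint of $h$ is a simplicial map
\[
H:\Sd K\times\Delta^1\to\Ex\Sd K.
\]
The two ends of $h$ are $\Sd(\lambda_K)$ and $\lambda_{\Sd K}$, so those of $H$ are $\eta_K\lambda_K$ and $\iota_{\Sd K}$.

We check that $H$ is a marked map on $\Sd K\times(\Delta^1)^\sharp$. A marked edge $f$ of $\Sd K$ comes from an edge $\sigma\subset\sigma'$ of some $\Sd\Delta^n$ in which $\sigma$ is a singleton or $\sigma=\sigma'$. The value of $H(f,i\leq i')$ on $\{0\}\subset\{0,1\}$ is $(\lambda f)'$ if $i=i'=0$, and it is $f$ if $i=i'=1$. If $i<i'$, it is the image of $\{\max\sigma\}\subset\sigma'$, which is $f$ or a radial edge. All these edges are marked.

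Thus $\eta_K\lambda_K$ and $\iota_{\Sd K}$ are homotopic in $\sSet^+$. Apply this with $\Ex K$ in place of $K$ and compose with $\Ex(\epsilon_K)$. We find that $\lambda_{\Ex K}$ is homotopic to $\iota_K\epsilon_K$. We also have $\epsilon_K\Sd(\iota_K)=\lambda_K$. By Lemma \ref{lem-last}, $\epsilon_K$ has both a left and a right inverse in the homotopy category. So it is a marked equivalence, and hence so is $\iota_K$. The homotopy $H$ then shows that $\eta_K$ is one as well.
\end{proof}

\subsection{The extended nerve}\label{sect-adjunction}
Give $\Delta^n$ no nondegenerate marked or null edges. The marked and null edges of $\Sd^2\Delta^n$ then coincide, and the nondegenerate ones are of two kinds:
\begin{enumerate}
\item[(i)] $\{\sigma\}\subsetneq c$, where $\sigma$ is the largest member of the chain $c$;
\item[(ii)] $\{\{m\}\}\subset\{\{m\},\sigma\}$, where $|\sigma|\geq2$ and $m=\max\sigma$.
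\end{enumerate}
The edges of the first kind form disjoint stars, one for each $\sigma$, which together contain all vertices. The star of $\{m\}$ is just the original vertex $m$ of $\Delta^n$. Every other star is joined to an original vertex by exactly one edge of the second kind. So the null edges form a spanning forest $\Gamma_n\subset\Sd^2\Delta^n$, each component of which contains exactly one original vertex. Its intersection with a subdivided face is the corresponding forest for that face.

The \emph{extended nerve} $\Ru(M,S)$ of a marked monoid is defined as follows. An $n$-simplex consists of
\begin{itemize}
\item a simplicial map $\phi:\Sd^2\Delta^n\to\Ne M$;
\item for each null edge $t$, a map $\gamma_t:D^\sharp\to(M,S)$ with $\gamma_t(s)=\phi(t)$, which is the trivial homomorphism if $t$ is degenerate.
\end{itemize}
Simplicial operators act by precomposition, which makes sense because they preserve null edges. An edge is marked if $\phi(e'')\in S$, where $e$ is the nondegenerate edge of $\Delta^1$ and $e''$ is the first half of its first half. There is only one vertex.

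The functor $\Ru:\Mon^+\to\sSet^+$ has a left adjoint $\Fu$. The marked monoid $\Fu\Delta^n$ is obtained from $\tau\Sd^2\Delta^n$ by gluing a copy of $D^\sharp$ along $\N\to D$ to each nondegenerate null edge. In general $\Fu(K^\flat)$ is the colimit of the $\Fu\Delta^n$ over the simplices of $K$, and $\Fu(K,S)$ is obtained from it by marking the image of $e''$ for each $e\in S$.

For a simplicial set $K$ let $\Fu K$ denote the monoid underlying $\Fu(K^\flat)$, and for a monoid $M$ let $\Ru M$ denote the simplicial set underlying $\Ru(M^\sharp)$. We obtain adjunctions
\[
\Fu:\sSet^{0,+}\rightleftarrows\Mon^+:\Ru,\qquad\Fu:\sSet^0\rightleftarrows\Mon:\Ru.
\]
The double last vertex map $\Sd^2\Delta^n\to\Delta^n$ collapses all null edges. Precomposing with it, and taking every $\gamma_t$ trivial, defines a natural map $\nu:\Ne\to\Ru$.

We make $\Ne(M,S)$ bimarked by declaring null the elements $\gamma(s)$, where $\gamma$ runs over the maps $D^\sharp\to(M,S)$. Forgetting the $\gamma_t$ then gives a natural map of marked simplicial sets
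\[
\pi:\Ru(M,S)\to\Ex^2\Ne(M,S).
\]

\begin{proposition}\label{prop-nerve}
For every marked monoid, $\pi$ and $\nu$ are marked equivalences. For every monoid, $\nu:\Ne M\to\Ru M$ is a weak homotopy equivalence.
\end{proposition}
\begin{proof}
To lift against $\partial\Delta^n\to\Delta^n$ we must choose $\gamma_t$ for each nondegenerate null edge $t$ outside $\Sd^2\partial\Delta^n$. These choices are independent, and each is possible because $\phi(t)$ is null. Moreover an edge is marked if and only if its image under $\pi$ is. So $\pi$ is a trivial fibration in $\sSet^+$. The composite $\pi\nu$ is $\iota\circ\iota$, so Proposition \ref{prop-ex} applies. For the last assertion take $S=M$ and use Lemma \ref{lem-marked}(1).
\end{proof}

Call a homomorphism \emph{cellular} if it is a transfinite composite of cobase changes of the maps in Lemmas \ref{lem-collar} and \ref{lem-disc}. Cellular maps are stable under cobase change and transfinite composition. They are injective, they preserve cancellation, and Proposition \ref{prop-pushout} applies to them.

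\begin{lemma}\label{lem-cellular}
If $K\to K'$ is an injective map of simplicial sets, then $\Fu K\to\Fu K'$ is cellular. In particular every $\Fu K$ is cancellative.
\end{lemma}
\begin{proof}
Since $\Fu$ preserves colimits, it suffices to treat $\partial\Delta^n\to\Delta^n$. A map $\partial\Delta^n\to\Ru M$ consists of a map $\Sd^2\partial\Delta^n\to\Ne M$ and one $\gamma_t$ for each null edge of $\Sd^2\partial\Delta^n$. So $\Fu\partial\Delta^n$ is $\tau\Sd^2\partial\Delta^n$ with a copy of $D$ glued to each nondegenerate null edge. We obtain $\Fu\Delta^n$ from it by a cobase change of the map in Lemma \ref{lem-collar}, followed by gluing copies of $D$ to the remaining nondegenerate null edges. For the last assertion note that $\Fu\emptyset$ is trivial.
\end{proof}

\begin{theorem}\label{thm-unit}
The unit $K\to\Ru\Fu K$ is a marked equivalence for every $K$ in $\sSet^{0,+}$, and a weak homotopy equivalence for every $K$ in $\sSet^0$.
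\end{theorem}
\begin{proof}
Let $K$ be a marked simplicial set, not necessarily reduced, and give it only degenerate null edges. The composite $K\to\Ru\Fu K\to\Ex^2\Ne\Fu K$ has an adjoint $\Sd^2K\to\Ne\Fu K$. Collapsing the original vertices, we obtain a natural map
\[
\kappa_K:\Sd^2K/K_0\to\Ne\Fu K.
\]
We claim that $\kappa_K$ is a marked equivalence.

By Lemma \ref{lem-marked}(2) we may assume that $K$ is minimally marked. Both sides preserve filtered colimits. The source preserves pushouts and injections. The target takes pushouts along $\partial\Delta^n\to\Delta^n$ to homotopy pushouts by Lemma \ref{lem-cellular} and Proposition \ref{prop-pushout}. Both sides send $\emptyset$ to a point. By Lemma \ref{lem-marked}(3) we may thus assume $K=\Delta^n$.

Put $Y=\Sd^2\Delta^n$. Let $V$ be the set of all its vertices and $V_0$ the set of original vertices. Then $\Gamma_n/V$ is a wedge of circles indexed by the nondegenerate null edges $t$, and $\kappa$ factors through
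\[
Y'=(Y/V)\amalg_{\bigvee_tS^1}\bigvee\nolimits_t(\Ne D)^\sharp
=(Y/V_0)\amalg_{\Gamma_n/V_0}\bigvee\nolimits_t(\Ne D)^\sharp .
\]
The tree $\Gamma_n/V_0$ and the wedge $\bigvee_t(\Ne D)^\sharp$ are maximally marked and weakly contractible, the latter by Lemma \ref{lem-disc}. So the map between them is a marked equivalence, and by left properness so is $Y/V_0\to Y'$.

Next, $Y/V\to\Ne\tau Y$ is a categorical equivalence by Corollary \ref{cor-poset}. Given any categorical equivalence $A\to\Ne M$ with $A$ reduced, and any edge of $A$, both maps
\[
A\amalg_{S^1}\Ne D\to\Ne M\amalg_{\Ne\N}\Ne D\to\Ne(M\amalg_{\N}D)
\]
are categorical equivalences. The first is one by the gluing lemma and Corollary \ref{cor-poset}, and the second by Proposition \ref{prop-pushout}. Applying this once for each $t$ shows that $Y'\to\Ne\Fu\Delta^n$ is a categorical equivalence. It is surjective on marked edges, hence a marked equivalence by Lemma \ref{lem-marked}(1) and (2). This proves the claim.

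If $K$ is reduced, then $\Sd^2K/K_0=\Sd^2K$, and the composite of the unit with $\pi$ is
\[
K\xrightarrow{\ \eta\ }\Ex\Sd K\xrightarrow{\ \Ex\eta\ }\Ex^2\Sd^2K\xrightarrow{\ \Ex^2\kappa\ }\Ex^2\Ne\Fu K.
\]
By Propositions \ref{prop-ex} and \ref{prop-nerve} the unit is a marked equivalence.

The unit of the unmarked adjunction underlies $K^\flat\to\Ru\Fu(K^\flat)\to\Ru((\Fu K)^\sharp)$. The first map is a weak homotopy equivalence by what we have just proved. So is the second, since its source and target receive compatible weak homotopy equivalences $\nu$ from $\Ne\Fu K$.
\end{proof}

\section{Applications}

\subsection{Cancellative monoids and homotopy types}
We can already strengthen McDuff's theorem.

\begin{corollary}\label{cor-realize}
Every reduced simplicial set $K$ is naturally weakly equivalent to the nerve of the cancellative monoid $\Fu K$. If $K$ is finite, then $\Fu K$ has a finite complete rewriting system in which all left sides have length two.
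\end{corollary}
\begin{proof}
The zig-zag is $K\to\Ru\Fu K\leftarrow\Ne\Fu K$. If $K$ is finite, then $\Fu K$ is built from the trivial monoid by finitely many quadratic extensions, each with finitely many generators. Write their coefficients as words in the earlier generators and take all the rules $xy\to r_{xy}$. Count the generators of each stage in a word, starting with the last stage. Every rule lowers this list of numbers lexicographically, so the system terminates. By Lemma \ref{lem-normal} and induction on the stage, every element has a unique irreducible word.
\end{proof}

Cancellativity cannot be strengthened to embeddability in a group, and no identity can be imposed in its place.

\begin{proposition}\label{prop-sharp}
If $\Ne M$ is weakly equivalent to $S^2$, then $M$ does not embed in a group. If $\Ne M$ is weakly equivalent to $S^1\vee S^1$, then $M$ satisfies no nontrivial monoid identity.
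\end{proposition}
\begin{proof}
In the first case $M$ is nontrivial and its universal group is trivial. In the second case the image of $M$ generates a nonabelian free group, so it contains two elements that do not commute. They are free generators of a subgroup, hence of a submonoid. A free monoid of rank two satisfies no nontrivial identity.
\end{proof}

\subsection{The cobar construction as a derived localization}
The marked adjunction gives a corresponding statement for categorical equivalences, with no grouplike hypothesis.

\begin{corollary}
For every reduced simplicial set $K$ there are a cancellative monoid $M$ and a submonoid $W$, both functorial in $K$, such that $K$ is categorically equivalent to $\Lo_W\Ne M$. Over a field $k$, the cobar construction $\Omega\Ch(K)$ of the chain coalgebra of $K$ is quasi-isomorphic to the derived localization $\Lo_Wk[M]$.
\end{corollary}
\begin{proof}
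Let $(M,S)=\Fu(K^\flat)$ and let $W$ be generated by $S$. A map to a quasi-category inverts $S$ if and only if it inverts $W$. The first assertion therefore follows from Theorem \ref{thm-unit}, Proposition \ref{prop-nerve} and Lemma \ref{lem-reduced}. By \cite[Lemma 3.3]{CHL}, the dg coalgebra $\Ch(K)$ is then weakly equivalent to $\Ch\Lo_W\Ne M$. By \cite[Theorem 3.8]{CHL}, the latter is weakly equivalent to the bar construction of $\Lo_Wk[M]$. Now apply $\Omega$.
\end{proof}

\section{Model structures on discrete monoids}

We can now prove the main result.

\begin{theorem}\label{thm-main}
Let $(\mathcal S,\mathcal M)$ be one of the pairs
\[
(\sSet^0,\Mon),\quad(\sSet^0,\Canc),\quad(\sSet^{0,+},\Mon^+),\quad(\sSet^{0,+},\Canc^+).
\]
\begin{enumerate}
\item There is a left proper combinatorial model structure on $\mathcal M$ in which $f$ is a weak equivalence if and only if $\Ne f$, or equivalently $\Ru f$, is a weak equivalence in $\mathcal S$, and $f$ is a fibration if and only if $\Ru f$ is a fibration in $\mathcal S$.
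\item The adjunction $\Fu:\mathcal S\rightleftarrows\mathcal M:\Ru$ is a Quillen equivalence. Its unit and counit are weak equivalences on all objects.
\item Cofibrations are injective and cofibrant objects are cancellative. The inclusions $\Canc\to\Mon$ and $\Canc^+\to\Mon^+$ are right Quillen equivalences.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem-cellular}, $\Fu$ takes values in $\mathcal M$ in all four cases. By Proposition \ref{prop-nerve}, $\Ne$ and $\Ru$ detect the same weak equivalences. Cellular maps preserve cancellation. Hence their cobase changes and transfinite composites in $\Canc$ and $\Canc^+$ agree with those in $\Mon$ and $\Mon^+$, and we can treat the four cases together.

Let $P\to Q$ be a map in $\mathcal M$ whose underlying homomorphism is cellular, let $P\to M$ be arbitrary, and put $M'=M\amalg_PQ$. By Proposition \ref{prop-pushout} the nerve of this square is a homotopy pushout in $\mathcal S$. Therefore:
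\begin{enumerate}
\item[(a)] if $P\to Q$ is a weak equivalence, so is $M\to M'$;
\item[(b)] if $P\to M$ is a weak equivalence, so is $Q\to M'$.
\end{enumerate}

Let $I$ and $J$ be generating sets of cofibrations and trivial cofibrations of $\mathcal S$. As $\mathcal M$ is locally presentable, the transfer theorem \cite[Theorem 11.3.2]{Hir} gives the model structure in (1), with generating sets $\Fu I$ and $\Fu J$, provided that all relative $\Fu J$-cell complexes are weak equivalences. For $j\in J$ the map $\Fu j$ is cellular by Lemma \ref{lem-cellular} and a weak equivalence by Theorem \ref{thm-unit}. Its cobase changes are weak equivalences by (a). Their transfinite composites are weak equivalences because $\Ne$ preserves filtered colimits. So the model structure exists and is combinatorial.

Every cofibration $P\to Q$ is a retract, under $P$, of a relative $\Fu I$-cell complex, and such a complex is cellular. Left properness thus follows from (b). It also follows that cofibrations are injective and that cofibrant objects are cancellative.

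The functor $\Ru$ is right Quillen by construction. A map $\Fu K\to M$ is a weak equivalence if and only if $\Ru\Fu K\to\Ru M$ is one. By Theorem \ref{thm-unit} this holds if and only if the adjoint $K\to\Ru M$ is a weak equivalence. So we have a Quillen equivalence, and taking $K=\Ru M$ gives the assertion about the counit.

The two inclusions in (3) are right adjoints that preserve fibrations and weak equivalences. They commute with $\Ru$, so they are Quillen equivalences by (2).
\end{proof}

Composing with the Quillen equivalence of Lemma \ref{lem-reduced} gives the following.

\begin{corollary}\label{cor-joyal}
The functor $K\mapsto\Fu(K^\flat)$ is a left Quillen equivalence from $\qCat^0$ to $\Mon^+$, and also to $\Canc^+$. The inverse on homotopy categories is $(M,S)\mapsto\Lo_S\Ne M$.\qed
\end{corollary}

\begin{remark}
The natural weak equivalences $K\to\Ru\Fu K\leftarrow\Ne\Fu K$ and $\Fu\Ne M\to\Fu\Ru M\to M$ show that $\Fu$ is a homotopy inverse to the relative functor $\Ne$. So Theorem \ref{thm-main} contains \cite[Theorem 5.2]{CHL}. It also removes the need for zig-zags: if $M$ is cofibrant and $M'$ is fibrant, then every pointed homotopy class of maps $|\Ne M|\to|\Ne M'|$ is induced by a homomorphism. A monoid $M'$ is fibrant exactly when $\Ru M'$ is a Kan complex, since the fibrant objects of $\sSet^0$ are the reduced Kan complexes \cite[Section V.6]{GJ}.
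\end{remark}

The model structures of Thomason and Raptis are proper. For monoids, left properness is the most that any choice of cofibrations can achieve.

\begin{proposition}\label{prop-notproper}
None of the four categories $\mathcal M$ in Theorem \ref{thm-main} has a right proper model structure with the given weak equivalences.
\end{proposition}
\begin{proof}
Let $G$ be the free group on $a$ and $b$, let $P\subset G$ be the free monoid on $a$ and $b$, and let $H\subset G$ be the subgroup generated by $ab^{-1}$. In the marked cases mark all their elements. The inclusion $P\to G$ is a weak equivalence, since $S^1\vee S^1$ maps to both nerves by weak homotopy equivalences. Note that $P\cap H=\{1\}$.

Given any model structure with these weak equivalences, factor $H\to G$ as a weak equivalence $H\to M$ followed by a fibration $M\to G$. The map $M\to G$ factors through $\pi_1\Ne M\cong H$, so its image is $H$. Hence the composite $M\times_GP\to M\to G$ is trivial. It follows that $M\times_GP\to M$ induces the trivial map to $\pi_1\Ne M\cong\Z$. So the pullback of the weak equivalence $P\to G$ along the fibration $M\to G$ is not a weak equivalence.
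\end{proof}

\end{document}
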